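\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\inv}{inv}

\title{Two-factors of both parities: a short proof by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abreu, Labbate and Sheehan proved that for $k\ge4$ every $k$-diregular digraph and every $2k$-regular graph has both a $2$-factor with an odd number of cycles and one with an even number. The known proofs rest on Thomassen's even cycle theorem or on the structure theorem for Pfaffian braces. We give a short proof that uses neither. Its core is one determinant identity in characteristic two, followed by a dimension count. The argument also reproves Thomassen's theorem and the sharp edge bound for Pfaffian braces.
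\end{abstract}

\section{Introduction}

Graphs are finite, nonempty and simple. Digraphs have no loops or parallel arcs, but may have opposite arcs. A digraph is \emph{$k$-diregular} if all its in-degrees and out-degrees equal $k$. A \emph{$2$-factor} is a spanning union of vertex-disjoint cycles, which in a digraph must be directed. We prove the main theorem of Abreu, Labbate and Sheehan \cite[Theorems 3.1 and 3.3]{ALS}.

\begin{theorem}\label{main}
Let $X$ be a $2$-factor of an $n$-vertex graph or digraph of one of the following kinds:
\begin{enumerate}
\item[(a)] a digraph with all out-degrees at least $\lfloor\log_2 n\rfloor+2$;
\item[(b)] a $k$-diregular digraph with $k\ge4$;
\item[(c)] a graph with all degrees at least $2(\lfloor\log_2 n\rfloor+2)$;
\item[(d)] a $2k$-regular graph with $k\ge4$.
\end{enumerate}
Then there is a $2$-factor whose number of cycles differs in parity from that of $X$.
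\end{theorem}

In the language of \cite{ALS}, none of these graphs or digraphs is pseudo $2$-factor isomorphic, and so none is strongly pseudo $2$-factor isomorphic.

Hypothesis (b) is printed in \cite{ALS} as ``$d^+(v)=d^-(v)\ge4$ for all $v$''. The abstract and the proof there take the digraph to be regular. Section~\ref{wording} shows that this reading is necessary: the statement is false if the common degree may vary with $v$. Our proof covers, more generally than (b), every digraph with all in- and out-degrees at least $4$ in which each arc lies in a $2$-factor.

\paragraph{Previous proofs.}
The difficulty lies in (b). Parts (c) and (d) follow from (a) and (b) by orienting the graph, and (a) comes from an easy bound of Thomassen \cite{T85}.

Consider a bipartite graph with $n$ vertices in each class. Call these \emph{rows} and \emph{columns}, and number each class by $[n]=\{1,\dots,n\}$. A perfect matching is then a permutation $\pi$ of $[n]$. Let $\inv(\pi)$ be its number of inversions. The graph is \emph{Pfaffian} if there is a function $s$ from its edges to $\mathbb F_2$ such that
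\begin{equation}\label{pf}
\inv(\pi)+\sum_{e\in\pi}s(e)\pmod 2\quad\text{is the same for all perfect matchings }\pi .
\end{equation}
This property is unaffected by renumbering or by exchanging rows and columns. Write $N(Z)$ for the set of neighbours of $Z$. For $n\ge3$, the graph is a \emph{brace} if
\begin{equation}\label{brace}
|N(Z)|\ge |Z|+2\quad\text{for every set $Z$ of rows with }1\le|Z|\le n-2 .
\end{equation}

\begin{theorem}[Robertson, Seymour and Thomas \cite{RST}]\label{edges}
A Pfaffian brace with $n\ge3$ vertices in each class has at most $4n-4$ edges.
\end{theorem}

\begin{theorem}[Thomassen \cite{T92}]\label{three}
A Pfaffian bipartite graph in which every edge lies in a perfect matching has a vertex of degree at most $3$.
\end{theorem}

The proof of (b) in \cite{ALS} quotes the case $s=0$ of Theorem~\ref{three}. That theorem is the matching form of Thomassen's even cycle theorem, which settled a 1975 conjecture of Lov\'asz and is the main result of the 13-page paper \cite{T92}. The other known route is through Theorem~\ref{edges}. It was deduced from the structure theorem for Pfaffian braces \cite{RST,McC}, whose proofs are much longer.

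Short arguments were known for larger degrees. The local lemma argument of Alon and Linial \cite{AL} gives (b) for $k\ge9$. Comparing the van der Waerden and Hadamard bounds, as in Friedland \cite{F} and Alon and Bregman \cite{AB}, gives $k\ge8$; see \cite{S} for a recent extension of that method. I know of no earlier short proof that reaches $k=4$.

\paragraph{What is new.}
The contribution is a direct proof of Theorem~\ref{edges} (Section~\ref{core}). To a row of degree $d_i$ we assign a subspace of dimension at least $d_i-3$ in a fixed space of dimension $n-4$. The Pfaffian condition makes these subspaces pairwise orthogonal for a form with no nonzero isotropic vector. Hence $\sum_i(d_i-3)\le n-4$, which is the theorem. No analysis of paths, subdivisions or embeddings is needed.

Sections~\ref{reduction} and~\ref{finish} deduce Theorems~\ref{three} and~\ref{main} by standard reductions, which are proved in full. Apart from elementary algebra, the whole proof of Theorem~\ref{main} uses only Hall's theorem and Euler tours.

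\paragraph{Borrowed ideas.}
Bj\"orklund, Husfeldt and Kaski \cite{BHK} enumerate cycle covers of one parity in characteristic two. Pant and Singh \cite{PS} expand the analogous polynomial for matchings over crossing pairs of edges, as we do in \eqref{expand}. Both papers use this for algorithms. Proving anisotropy by differentiating in characteristic two is an idea of Papadakis and Petrotou \cite{PP}. The use of matrices with a prescribed generic kernel was suggested by the bipartite rigidity of Kalai, Nevo and Novik \cite{KNN}.

\section{Proof of Theorem~\ref{edges}}\label{core}

Fix a Pfaffian brace with row degrees $d_1,\dots,d_n$. By \eqref{brace}, each $d_i\ge3$. Let $K$ be an infinite field of characteristic two, and let $F=K(y_1,\dots,y_n)$ be the field of rational functions in $n$ variables. Write $e_1,\dots,e_n$ for the unit vectors of $F^n$. Put
\[
U=\Big\{u\in F^n:\ \sum_b u_b=\sum_b y_bu_b=0\Big\},\qquad
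V_i=\{u\in U:\ u_b=0\text{ for all }b\notin N(i)\}.
\]
Since the $y_b$ are distinct, $\dim U=n-2$ and $\dim V_i=d_i-2$. Define
\[
q(u)=\sum_b y_bu_b^2 .
\]
In characteristic two, $q(u+v)=q(u)+q(v)$. Also, squares have zero derivative, so the rational function $q(u)$ satisfies $\partial q(u)/\partial y_b=u_b^2$. Hence
\begin{equation}\label{aniso}
q(u)\ne0\quad\text{whenever }u\neq0 .
\end{equation}

The first lemma is the only place where the Pfaffian property is used.

\begin{lemma}\label{identity}
Suppose that $v_1\in V_1,\dots,v_n\in V_n$ span $U$. If $p,r\in F^n$ are linearly independent and $\sum_i p_iv_i=\sum_i r_iv_i=0$, then $\sum_i p_ir_i\,q(v_i)=0$.
\end{lemma}

\begin{proof}
Let $M=(v_{ib})$ be the matrix with rows $v_i$. It has rank $n-2$. For a permutation $\pi$, put $m_\pi=\prod_i v_{i\pi(i)}$; this is zero unless $\pi$ is a perfect matching. Determinants have no signs in characteristic two, and all minors of $M$ of orders $n$ and $n-1$ vanish. So $\sum_\pi m_\pi=0$, and $\sum_{\pi\ni e}m_\pi=0$ for each edge $e$. By \eqref{pf},
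\begin{equation}\label{expand}
0=\sum_\pi \inv(\pi)\,m_\pi=\sum_{i<j}\ \sum_{b>c}v_{ib}\,v_{jc}\,M^{ij}_{bc},
\end{equation}
where $M^{ij}_{bc}$ is the minor obtained by deleting rows $i,j$ and columns $b,c$.

These minors are determined by the two kernels of $M$: there is a constant $\kappa\in F\setminus\{0\}$ with
\begin{equation}\label{minor}
M^{ij}_{bc}=\kappa\,(p_ir_j+p_jr_i)(y_b+y_c).
\end{equation}
To see this, write $M=PQ$, where the $n-2$ rows of $Q$ are a basis of $U$. Appending two rows to $Q$ and taking the determinant defines a nonzero alternating bilinear form on the plane $F^n/U$. This plane has coordinates $(\sum_b u_b,\sum_b y_bu_b)$, so the form is a nonzero multiple of the $2\times2$ determinant in these coordinates. Appending $e_b$ and $e_c$ shows that the minor of $Q$ omitting columns $b,c$ is a fixed nonzero multiple of $y_b+y_c$. In the same way, the minor of $P$ omitting rows $i,j$ is a fixed nonzero multiple of $p_ir_j+p_jr_i$. The product of these two minors is $M^{ij}_{bc}$, which proves \eqref{minor}.

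Now put $\beta(u,v)=\sum_{b>c}(y_b+y_c)u_bv_c$. For $u,v\in U$, the equations of $U$ give
\[
\beta(u,v)+\beta(v,u)=\sum_{b,c}(y_b+y_c)u_bv_c=0,\qquad
\beta(u,u)=\sum_b y_bu_b\sum_{c\ne b}u_c=q(u).
\]
Substituting \eqref{minor} into \eqref{expand}, we obtain
\[
0=\sum_{i<j}(p_ir_j+p_jr_i)\,\beta(v_i,v_j)
 =\beta\Big(\sum_ip_iv_i,\sum_jr_jv_j\Big)+\sum_ip_ir_i\,\beta(v_i,v_i)
 =\sum_ip_ir_i\,q(v_i).\qedhere
\]
\end{proof}

The second lemma restates the brace condition as general position.

\begin{lemma}\label{general}
There are $w_1\in V_1,\dots,w_n\in V_n$ any $n-2$ of which form a basis of $U$.
\end{lemma}

\begin{proof}
Over an infinite field, finitely many nonzero polynomials are simultaneously nonzero at some point. Apply this to minors, viewed as polynomials on $V_1\times\dots\times V_n$. It then suffices to find, for each set $I$ of $n-2$ rows separately, independent vectors $w_i\in V_i$ $(i\in I)$.

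By \eqref{brace} and Hall's theorem, $I$ can be matched onto any $n-2$ columns. So the $I\times[n]$ matrix with distinct indeterminates at the edges and zeros elsewhere has all its maximal minors nonzero. Substitute elements of $K$ to get a matrix $A$ with the same property. Then $\ker A$ is a plane in which no nonzero vector has two zero coordinates. Each coordinate therefore vanishes on just one line of this plane, so some vector of $\ker A$ has no zero coordinate. Rescale the columns to make it the all-ones vector $\mathbf 1$, and extend it to a basis $\mathbf 1,z$ of $\ker A$. The $z_b$ are distinct, because $z-z_b\mathbf 1$ has only one zero coordinate.

In each row $i$ of $A$, pick two positions $b,c\in N(i)$. Keep the other entries, and solve the two equations of $U$ for these two. The system has determinant $y_b+y_c$, which is nonzero at $y=z$. We obtain a matrix $A(y)$ whose row $i$ lies in $V_i$ and which specializes to $A$ at $y=z$. Its rows are therefore independent.
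\end{proof}

\begin{proof}[Proof of Theorem~\ref{edges}]
Take $w_1,\dots,w_n$ from Lemma~\ref{general}. For $\lambda,\mu\in F^n$ put
\[
\varphi(\lambda)=\sum_k\lambda_kw_k,\qquad
\langle\lambda,\mu\rangle=\sum_k\lambda_k\mu_k\,q(w_k).
\]
The $w_k$ are nonzero, so this symmetric form is nondegenerate by \eqref{aniso}. Since $q$ is additive,
\begin{equation}\label{norm}
\langle\lambda,\lambda\rangle=q(\varphi(\lambda)).
\end{equation}
Let $R=\ker\varphi$ and $L_i=\varphi^{-1}(V_i)$. Then $\dim R=2$, $\dim L_i=d_i$, and $L_i$ contains both $R$ and $e_i$. We claim that
\begin{equation}\label{orth}
\langle\lambda,\mu\rangle=0\qquad\text{if } i\ne j,\quad \lambda\in L_i,\quad \mu\in L_j,\quad \lambda_j=\mu_i=0 .
\end{equation}
Adding multiples of $e_i$ to $\lambda$ and of $e_j$ to $\mu$ does not change $\langle\lambda,\mu\rangle$, so assume also that $\lambda_i=\mu_j=0$. In the list $w_1,\dots,w_n$, replace $w_i$ by $\varphi(\lambda)\in V_i$ and $w_j$ by $\varphi(\mu)\in V_j$. The new list still spans $U$, and $p=\lambda+e_i$ and $r=\mu+e_j$ are independent linear relations on it. Lemma~\ref{identity} now gives exactly \eqref{orth}.

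For each $i$, choose a nonzero $\rho^i\in R$ whose $i$th coordinate is zero. By Lemma~\ref{general}, its other coordinates are nonzero. Thus, for any fixed $j\ne i$, the space $L_i$ is spanned by $\rho^i$ and the vectors $\lambda\in L_i$ with $\lambda_j=0$. By \eqref{norm}, and by \eqref{orth} with $\mu=\rho^i$, it follows that
\[
\rho^i\perp L_i .
\]
This has two consequences. First, $R\subseteq R^\perp$, since $\rho^1,\rho^2$ span $R$ and $R\subseteq L_1\cap L_2$. So the form descends to the space $W=R^\perp/R$, which has dimension $n-4$. Second, orthogonality to $R$ imposes at most one linear condition on $L_i$. So the subspace $W_i=(L_i\cap R^\perp)/R$ of $W$ has dimension at least $d_i-3$.

For $i\ne j$, any two classes in $W_i$ and $W_j$ have representatives $\lambda,\mu$ with $\lambda_j=\mu_i=0$: add suitable multiples of $\rho^i$ and $\rho^j$. Hence $W_i\perp W_j$ by \eqref{orth}. By \eqref{aniso} and \eqref{norm}, no nonzero element of $W$ is orthogonal to itself. The sum of the $W_i$ is therefore direct: if $\sum_i x_i=0$ with $x_i\in W_i$, then pairing with $x_i$ gives $\langle x_i,x_i\rangle=0$, so $x_i=0$. We conclude that
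\[
\sum_i(d_i-3)\le n-4,\qquad\text{that is,}\qquad \sum_i d_i\le 4n-4.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{three}}\label{reduction}

We make one tight cut contraction, a standard step in matching theory (compare \cite{VY}).

Suppose that $G$ is Pfaffian, that every edge lies in a perfect matching, and that all degrees are at least $4$. Among the nonempty subsets $S$ of either class with $|N(S)|\le|S|+1$, choose a smallest one. Such sets exist, since a whole class is one. We may assume that $S$ consists of rows. Put $T=N(S)$ and $m=|S|+1$. Then $4\le|T|\le m$. Minimality, applied to $S$ with one row removed, gives $|T|=m$. So every perfect matching of $G$ matches exactly one column of $T$ to a row outside $S$.

Form $H$ from $G[S\cup T]$ by adding a row $*$, adjacent to those columns of $T$ that have a neighbour outside $S$. The row $*$ has at least two neighbours. Indeed, any perfect matching of $G$ supplies one, say $b$, and a perfect matching containing an edge from $b$ to $S$ supplies another. So $H$ has $m$ vertices in each class and more than $4(m-1)$ edges. We show that $H$ is a Pfaffian brace, contradicting Theorem~\ref{edges}.

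\emph{$H$ is a brace.} Suppose that $Z$ is a set of rows of $H$ with $1\le|Z|\le m-2$ and $|N_H(Z)|\le|Z|+1$. By the minimality of $S$, we have $*\in Z$. The set $Y=T\setminus N_H(Z)$ then satisfies
\[
1\le m-|Z|-1\le|Y|\le m-2<|S|.
\]
Also $N_G(Y)\subseteq S\setminus Z$, so $|N_G(Y)|\le m-|Z|\le|Y|+1$. This contradicts the choice of $S$.

\emph{$H$ is Pfaffian.} Let $s$ satisfy \eqref{pf} for $G$. Fix a neighbour $b$ of $*$. Choose a perfect matching of $G$ that matches $b$ outside $S$, and let $J$ be the set of its edges that avoid $S$. Each perfect matching of $H$ containing the edge ${*b}$ has the form $L\cup\{{*b}\}$, and then $L\cup J$ is a perfect matching of $G$. Changing $L$ composes both matchings with the same permutation of $S$, so it changes their signs in the same way. By \eqref{pf} for $G$, the parity of $\inv(L\cup\{{*b}\})+\sum_{e\in L}s(e)$ therefore depends only on $b$. Define $s({*b})$ to be this parity. Then \eqref{pf} holds for $H$, with constant value $0$. \qed

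\section{Proof of Theorem~\ref{main}}\label{finish}

The $2$-factors of a digraph on $[n]$ are the permutations $\sigma$ such that $(u,\sigma(u))$ is an arc for every $u$. A permutation with $c$ cycles has sign $(-1)^{n-c}$. So for digraphs we must find $2$-factors of both signs.

\medskip\noindent
\textbf{(b)} Join row $u$ to column $v$ whenever $(u,v)$ is an arc. The perfect matchings of this bipartite graph are the $2$-factors. The graph is $k$-regular, so by Hall's theorem it decomposes into perfect matchings, and every edge lies in one. If all perfect matchings had the same sign, \eqref{pf} would hold with $s=0$, contradicting Theorem~\ref{three}. The same argument applies whenever all in- and out-degrees are at least $4$ and every arc lies in a $2$-factor.

\medskip\noindent
\textbf{(a)} We use the usual random colouring argument for the bound in \cite{T85}. Let $\sigma$ be the permutation given by $X$, and put
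\[
A_u=\{v\ne u:\ (u,\sigma(v))\text{ is an arc}\}.
\]
Then $|A_u|=d^+(u)-1>\log_2n$. Colour the vertices independently and uniformly with two colours. The probability that all of $A_u$ receives the colour of $u$ is $2^{-|A_u|}<1/n$. So in some colouring every $u$ has a vertex $f(u)\in A_u$ of the opposite colour. Iterating $f$ leads to a cycle, whose length is even because its colours alternate. Let $\tau$ agree with $f$ on this cycle and fix all other vertices. Then $\tau$ is odd, and $u\mapsto\sigma(\tau(u))$ is a $2$-factor of sign opposite to $\sigma$.

\medskip\noindent
\textbf{(c), (d)} As in \cite{ALS}, we orient the graph $G$. Orient each cycle of $X$ cyclically. In $G-E(X)$, join a new vertex to all vertices of odd degree, orient each component along an Euler tour, and delete the new vertex. Each vertex $v$ of $G$ now has in-degree and out-degree at least $\lfloor d(v)/2\rfloor$, and $X$ is a directed $2$-factor. Apply (a) in case (c), and (b) in case (d). The resulting directed $2$-factor is a $2$-factor of $G$, since an orientation of a simple graph has no cycle of length two. \qed

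\paragraph{Remark.}
Theorem~\ref{three} also gives Thomassen's theorem in its usual form \cite{T92}: a strongly connected digraph with all in- and out-degrees at least $3$ has a cycle of even weight under every weighting $\omega$ of its arcs by $0$ and $1$. Add a loop at each vertex and form the bipartite graph as in (b). Its degrees are at least $4$. Every arc lies on a cycle, so every edge lies in a perfect matching. If all cycles of the original digraph had odd weight, then \eqref{pf} would hold with $s=\omega+1$ on arcs and $s=0$ on loops, a contradiction.

\section{The wording of hypothesis (b)}\label{wording}

This section is not part of the proof. It shows that the printed hypothesis of \cite[Theorem 3.1(b)]{ALS} cannot be read as allowing arbitrary unequal degrees.

\begin{proposition}
There is a digraph with $d^+(v)=d^-(v)\ge4$ for all $v$ that has a $2$-factor, and in which the number of cycles has the same parity in all $2$-factors.
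\end{proposition}

\begin{proof}
Thomassen \cite{T85} constructed digraphs of arbitrarily large minimum out-degree with no even directed cycle. Let $\Gamma$ be one with minimum out-degree at least $3$, on the vertex set $\mathbb Z_m$. It has no opposite arcs, so $m\ge7$. Write $i\Rightarrow j$ if $i=j$ or $(i,j)$ is an arc of $\Gamma$. A permutation $\pi$ with $i\Rightarrow\pi(i)$ for all $i$ has only odd cycles, so it is even.

Take the vertex set $\mathbb Z_m\times\mathbb Z_4$, divided into four layers by the second coordinate. For even $t$ and $i\Rightarrow j$, include the arcs $(i,t)\to(j,t+1)$ and $(j,t-1)\to(i,t)$. For odd $t$ and all $j$, also include $(j,t)\to(j+c,t)$ for $c=1,2,3$. Both degrees of $(i,t)$ equal $1+d^+_\Gamma(i)$ if $t$ is even, and $4+d^-_\Gamma(i)$ if $t$ is odd. The arcs $(i,t)\to(i,t+1)$ form a $2$-factor.

Any $2$-factor maps the even layers onto the odd layers, so it uses no arc inside a layer. It therefore consists of four bijections between consecutive layers, each an even permutation of $\mathbb Z_m$. Its cycles correspond to the cycles of their product. That product is even, so the number of cycles is congruent to $m$ modulo $2$.
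\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ALS} M. Abreu, D. Labbate and J. Sheehan, Pseudo and strongly pseudo 2-factor isomorphic regular graphs, arXiv preprint, February 2010.

\bibitem{AB} N. Alon and Z. Bregman, Every 8-uniform 8-regular hypergraph is 2-colorable, \emph{Graphs Combin.} 4 (1988), 303--306.

\bibitem{AL} N. Alon and N. Linial, Cycles of length 0 modulo $k$ in directed graphs, \emph{J. Combin. Theory Ser. B} 47 (1989), 114--119.

\bibitem{BHK} A. Bj\"orklund, T. Husfeldt and P. Kaski, The shortest even cycle problem is tractable, arXiv:2111.02992.

\bibitem{F} S. Friedland, Every 7-regular digraph contains an even cycle, \emph{J. Combin. Theory Ser. B} 46 (1989), 249--252.

\bibitem{KNN} G. Kalai, E. Nevo and I. Novik, Bipartite rigidity, \emph{Trans. Amer. Math. Soc.} 368 (2016), 5515--5545.

\bibitem{McC} W. McCuaig, P\'olya's permanent problem, \emph{Electron. J. Combin.} 11 (2004), R79.

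\bibitem{PS} P. Pant and R. Singh, Pfaffian recognition is in coRP, arXiv:2610.29817.

\bibitem{PP} S. A. Papadakis and V. Petrotou, The characteristic 2 anisotropicity of simplicial spheres, arXiv:2012.09815.

\bibitem{RST} N. Robertson, P. D. Seymour and R. Thomas, Permanents, Pfaffian orientations, and even directed circuits, \emph{Ann. of Math.} 150 (1999), 929--975.

\bibitem{S} V. Sivashankar, Zero-sum cycles in regular digraphs, arXiv:2608.14515.

\bibitem{T85} C. Thomassen, Even cycles in directed graphs, \emph{European J. Combin.} 6 (1985), 85--89.

\bibitem{T92} C. Thomassen, The even cycle problem for directed graphs, \emph{J. Amer. Math. Soc.} 5 (1992), 217--229.

\bibitem{VY} V. V. Vazirani and M. Yannakakis, Pfaffian orientations, 0--1 permanents, and even cycles in directed graphs, \emph{Discrete Appl. Math.} 25 (1989), 179--190.

\end{thebibliography}
\end{document}
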